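# A short proof that $(3,\Delta)$-bipartite graphs have strong chromatic index at most $3\Delta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Yu and Zhou proved that a bipartite graph with maximum degree at most $3$ in one part and at most $\Delta$ in the other has a strong edge-coloring with $3\Delta$ colors. We give a self-contained proof of about one page, consisting of one induction and one greedy coloring. It also yields a local version of the theorem, in which the palette of each edge depends only on the degrees of its ends.

## 1. Introduction

Graphs are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$, $\deg v$ for its degree, and $[n]=\{1,\dots,n\}$. Two distinct edges *conflict* if they share an end or are joined by an edge. A *strong edge-coloring* gives different colors to conflicting edges. The *strong chromatic index* $\chi'_s(G)$ is the least number of colors in such a coloring of $G$. A graph is *$(p,q)$-bipartite* if it has a bipartition $(A,B)$ with all degrees at most $p$ in $A$ and at most $q$ in $B$.

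### Previous results

Brualdi and Quinn Massey [2], strengthening a conjecture of Faudree, Gyárfás, Schelp and Tuza [3], conjectured that every $(p,q)$-bipartite graph satisfies $\chi'_s(G)\le pq$. Complete bipartite graphs show that this would be sharp.

Steger and Yu [7] proved the case $p=q=3$, and Nakprasit [6] proved the case $p=2$. For $(3,\Delta)$-bipartite graphs, Bensmail, Lagoutte and Valicov [1] obtained the bound $4\Delta$. Huang, Yu and Zhou then obtained the sharp bound.

**Theorem 1** (Huang, Yu and Zhou [4]). *Every $(3,\Delta)$-bipartite graph $G$ satisfies $\chi'_s(G)\le 3\Delta$.*

Recently Luo, Yu and Zhou [5] proved the fractional version of the conjecture, as well as the bound $\chi'_s(G)\le(1+o(1))pq$ as $\max\{p,q\}\to\infty$. These results do not give the exact bound of Theorem 1. To my knowledge, the proof in [4] is the only previous proof of that theorem.

That proof splits the edges into $\Delta$ classes, chosen by three successive extremal conditions. Nine structural lemmas describe the trees and cycles associated with each class, starting from exchange arguments. Two further lemmas color four types of edges in carefully chosen orders, with a separate treatment of the cycles.

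### What is new

We give a much shorter proof of Theorem 1. It constructs the $\Delta$ classes directly, so that the conflict graph of each class is $2$-degenerate. It needs no extremal decomposition, no exchanges, no analysis of trees or of cycle parities, and no earlier results. The new step is an induction that removes the whole neighborhood of a vertex of minimum degree in $B$.

The same argument proves the following stronger statement.

**Theorem 2.** *Let $G$ be a bipartite graph with parts $A$ and $B$, in which every vertex of $A$ has degree at most $3$. Then $G$ has a strong edge-coloring in which each edge $ab$, with $a\in A$ and $b\in B$, receives a color from $[\deg b]\times[\deg a]$.*

If $G$ is $(3,\Delta)$-bipartite, all these colors lie in $[\Delta]\times[3]$, so Theorem 1 follows. Theorem 2 also contains the results of Steger and Yu and of Nakprasit quoted above.

Two ingredients have appeared before. The plan of splitting the edges into classes that meet each vertex of $B$ at most once, and giving each class its own palette, goes back to Steger and Yu [7] and is used in [1, 2, 4]. The count in our final greedy step is the same as the count in the "column lemma" of [5].

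## 2. The labelling lemma

Let $G$ be a bipartite graph with parts $A,B$ and edge set $E$. We always write an edge with its end in $A$ first.

Suppose each $b\in B$ has a list $L(b)$ of positive integers. A *labelling* gives each edge $ab$ a label from $L(b)$, so that edges with the same end in $B$ get different labels. Edges with the same end in $A$ may get equal labels.

A labelling defines a digraph $D$ with vertex set $E$, whose arcs are given by
$$
ab\to a'b' \quad\Longleftrightarrow\quad ab \text{ and } a'b' \text{ have the same label},\quad ab'\in E,\quad\text{and}\quad a'b\notin E .
$$
The condition $a'b\notin E$ forces $a\ne a'$ and $b\ne b'$.

**Lemma 3.** *If $\deg a\le3$ for all $a\in A$ and $|L(b)|\ge\deg b$ for all $b\in B$, then there is a labelling for which $D$ has no directed cycle.*

*Proof.* We use induction on $|E|$. We may assume that $E\neq\emptyset$ and that $G$ has no isolated vertices.

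In each of the two cases below, we choose a nonempty set $S\subseteq A$ and label all edges incident with $S$. We then delete $S$ and remove from each list $L(b)$ the labels already used at $b$. Each list loses as many labels as its vertex loses edges, so induction labels $G-S$ with no directed cycle. The two labellings together form a labelling of $G$. Since $G-S$ is an induced subgraph, the arcs among its edges are the same in $G$ as in $G-S$. It therefore suffices to check that **no edge incident with $S$ lies on a directed cycle of $D$.**

**Case 1: there are a vertex $a\in A$ and a label $i$ such that $i\in L(b)$ for all $b\in N(a)$.**

Take $S=\{a\}$ and give every edge at $a$ the label $i$. An arc leaving one of these edges would end at an edge $a'b'$ with label $i$, where $b'\in N(a)$ and $a'\ne a$. But $ab'$ is the only edge at $b'$ with label $i$. So no arc leaves an edge at $a$.

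**Case 2: there are no such $a$ and $i$.**

Choose $x\in B$ of minimum degree $d$ among the vertices of $B$, and take $S=N(x)=\{a_1,\dots,a_d\}$. After renaming labels, we may assume $[d]\subseteq L(x)$. Give $a_tx$ the label $t$, for each $t\in[d]$.

For $y\in B\setminus\{x\}$, call a label $t\in[d]$ *forbidden at $y$* if $a_ty\notin E$. At any given moment, call a label *available at $y$* if it lies in $L(y)$, is not forbidden at $y$, and has not yet been used at $y$. We label the remaining edges incident with $S$ in steps $t=1,\dots,d$.

> **Step $t$.** Give each edge $a_ty$ with $y\ne x$ a label available at $y$. There are at most two such edges. If there are two, give them the same label whenever this is possible.

These steps never get stuck. Indeed, if $y$ has $m$ neighbors in $S$, then exactly $d-m$ labels are forbidden at $y$. Since $|L(y)|\ge\deg y\ge d$, at least $m$ labels remain for the $m$ edges between $S$ and $y$.

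Complete the labelling by induction, as described above. We make two claims.

**(i)** *No arc enters an edge $a_tx$.*

Suppose $ay\to a_tx$. Then $ay$ has label $t$, $ax\in E$, and $a_ty\notin E$. Thus $a\in S$, $y\ne x$, and $t$ is forbidden at $y$. But no edge between $S$ and $y$ receives a label forbidden at $y$.

**(ii)** *Every arc leaving an edge labelled in Step $t$ ends at an edge labelled in an earlier step.*

Suppose $a_ty\to az$, where $y\ne x$, and let $i$ be the common label of these edges. Then $z\in N(a_t)$, $z\ne y$ and $a\ne a_t$. Also $z\ne x$ by (i), so $N(a_t)=\{x,y,z\}$. Since $i\in L(y)\cap L(z)$ and we are not in Case 1, we have $i\notin L(x)$. Hence $i\notin[d]$, and $i$ is not forbidden anywhere.

The edge $az$ is the only edge at $z$ with label $i$. If it was not labelled before Step $t$, then $i$ was available at both $y$ and $z$ at the start of Step $t$. That step then gave $a_tz$ the same label as $a_ty$, namely $i$. This is a contradiction, since $a_tz\ne az$.

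By (i), a directed cycle contains no edge $a_tx$. Nor can it contain an edge labelled in Steps $1,\dots,d$, since by (ii) the step number would then strictly decrease all the way around the cycle. This completes the proof. $\square$

## 3. Proof of Theorems 1 and 2

Apply Lemma 3 with $L(b)=[\deg b]$. Since $D$ is acyclic, we can order $E$ so that every arc goes from a later edge to an earlier one.

Fix an edge $ab$, and let $a'b'$ be an earlier edge that has the same label and conflicts with $ab$. Then $b'\ne b$, since the labels at $b$ are distinct. As $G$ is bipartite, the conflict means that $ab'\in E$ or $a'b\in E$; this includes the case $a=a'$. If $ab'\notin E$, then $a'b'\to ab$ is an arc from an earlier edge to a later one, which is impossible. Hence
$$
b'\in N(a)\setminus\{b\}.
$$
Each such vertex $b'$ is incident with at most one edge of any given label. So at most $\deg a-1$ earlier edges have the same label as $ab$ and conflict with it.

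Now color the edges greedily in this order. If $ab$ has label $i$, give it a color $(i,c)$, with $c\in[\deg a]$, that is not used on any earlier conflicting edge. Only edges with label $i$ use these $\deg a$ colors, so by the count above one of them is free.

The result is a strong edge-coloring in which each edge $ab$ has a color in $[\deg b]\times[\deg a]$. This proves Theorem 2, and hence Theorem 1. $\blacksquare$

**Remark.** The proof is a polynomial-time algorithm that never revises a label or a color. The hypothesis $\deg a\le 3$ is needed only in Case 2 of Lemma 3, where it ensures that each $a_t$ has at most two neighbors besides $x$. We make no claim about $(4,\Delta)$-bipartite graphs.
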